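\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{tmnl}{Main Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{\overline{J}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\pagestyle{plain}
\title{When the compactified jacobian is reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an integral Gorenstein curve has reduced compactified jacobian if and only if its singularities are planar. We also determine the space curves with reduced compactified jacobian, show that reducedness forces any integral curve to be almost Gorenstein, and show that $4$ is the least genus in which reducedness fails.
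\end{abstract}
\maketitle

We decide, for every integral curve $X$ that is Gorenstein or lies in $3$-space, whether the compactified jacobian $\J(X)$ is reduced. This scheme parameterizes rank $1$, torsion-free sheaves of a fixed degree \cite{AK,DS}, and the question of its reducedness goes back to D'Souza \cite[page~423]{DS}. The following is known.
\begin{description}
\item[(1)] For planar singularities $\J(X)$ is integral \cite[Theorem~(9)]{AIK}, while a single non-planar singularity makes it reducible \cite{KK,Rego}.
\item[(2)] For a rational curve whose only singularity is $k[[t^3,t^{3b+4},t^{3b+5}]]$, $b\ge1$, the scheme $\J(X)$ is nonreduced \cite{Kass15}.
\end{description}
The curves in (2), found by Kass, are non-Gorenstein space curves, and the smallest has genus $4$. His method detects nilpotents on the projectivized dualizing sheaf $\bbP\omega$. It says nothing about a Gorenstein curve, for which $\bbP\omega=X$. We prove the following in every characteristic.

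\begin{tmnl}
Let $X$ be an integral projective curve.
\begin{enumerate}
\item[(a)] If $X$ is Gorenstein, then $\J(X)$ is reduced if and only if the singularities of $X$ are planar.
\item[(b)] More generally, suppose each singularity is Gorenstein or has embedding dimension at most $3$. Then $\J(X)$ is reduced if and only if each singularity is planar or is a triple point with planar blow-up.
\item[(c)] For arbitrary $X$, if $\J(X)$ is reduced, then every singularity is almost Gorenstein.
\item[(d)] If every singularity has $\delta$-invariant at most $3$, in particular if $X$ has arithmetic genus at most $3$, then $\J(X)$ is reduced.
\end{enumerate}
\end{tmnl}

Thus for a Gorenstein curve $\J(X)$ is reduced exactly when it is irreducible, and the genus of Kass's smallest example is optimal. The triple points in (b) include $k[[t^3,t^a,t^{2a-3}]]$ for all $a\ge4$ prime to $3$. We do not obtain a classification for all curves; Remark~\ref{open} states what is left.

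Most of our nilpotents are traces. We find a finite length quotient of $\omega$ whose support cannot move off the singularity, so that the trace of a function is constant on nearby points of the Quot scheme, and then a tangent vector along which the trace varies. This leaves one family of non-planar Gorenstein singularities, for which we write down a deformation of higher order. For the positive statements we describe sheaves by polynomial matrices and rule out embedded components.

Besides (1) and (2), the closest earlier result is Kass's theorem that, in characteristic zero, a curve whose one singularity is non-Gorenstein and of finite representation type has a compactified jacobian with two generically reduced components \cite{Kass12}. R\'ios Ortiz and Sendra-Arranz describe the Hilbert schemes of points of curves with rational $n$-fold singularities \cite{RS}. We take from \cite{Kass15} the passage from Quot schemes to $\J(X)$ and the Hilbert--Burch equations of $\bbP\omega$. Comparing tangent vectors with deformations that move the support is a familiar technique for Hilbert schemes of points \cite{IE,Jel}. The matrix model adapts the theory of spectral curves \cite{Beau,BNR}.

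\subsubsection*{Conventions}
We work over an algebraically closed field $k$, and $X$ denotes an integral projective curve. The Quot scheme of length $d$ quotients of $\omega$ is $X^{[d]}$. We have $X^{[1]}=\bbP\omega$, and $X^{[d]}\cong\Hilb^d(X)$ when $X$ is Gorenstein.

For a singularity $o\in X$, we write $(R,\m)$ for the completed local ring, $\widetilde R$ for its normalization, $n$ for its embedding dimension, $e$ for its multiplicity, and $\delta=\dim\widetilde R/R$. A \emph{lattice} is a finitely generated torsion-free $R$-module of rank $1$ on each branch. A general $x\in\m$ satisfies $x\widetilde R=\m\widetilde R$. Every lattice is then free of rank $e$ over $k[[x]]$, and the \emph{blow-up} is $S=R[x^{-1}\m]$. We have $e-n=\dim\m^2/x\m$, so if $e=n$, then $\m=xS$ and $R=k+xS$.

A general $\eta\in\omega_R$ generates $\omega_R\otimes\widetilde R$ modulo torsion. Following Barucci--Fr\"oberg \cite{BF}, we call $R$ \emph{almost Gorenstein} if $\m\omega_R=\m\eta$.

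\section{The Nilpotents}

We begin with two standard reductions.

\begin{lm}\label{local}
\begin{enumerate}
\item[(i)] Every lattice is the completed stalk of a point $I\in\J(X)$, and every deformation of this stalk over an Artin ring is induced by a deformation of $I$. The scheme $\J(X)$ is reduced at $I$ if and only if the completed stalks of $I$ have reduced miniversal deformation rings.
\item[(ii)] If $\J(X)$ is reduced, then so is every $X^{[d]}$.
\end{enumerate}
\end{lm}
\begin{proof}
A lattice is isomorphic to an ideal of finite colength, and the corresponding ideal sheaf can be twisted into any degree. Since $H^2(\mathcal{E}nd\,I)$ and $H^1(\mathcal{E}xt^1(I,I))$ vanish, the map $\operatorname{Def}(I)\to\prod_o\operatorname{Def}(\widehat I_o)$ is formally smooth (compare \cite[Section~A]{FGS}). This gives (i).

Part (ii) is the argument of \cite{Kass15}. Adding distinct smooth points to a quotient multiplies the Quot scheme, \'etale locally, by a smooth scheme. For $d$ large the Abel map $X^{[d]}\to\J(X)$ is smooth \cite[Theorem~8.4(v)]{AK}.
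\end{proof}

\begin{df}
Let $F$ be a coherent sheaf on a quasi-projective scheme. A nonzero finite length quotient of $F$ is \emph{anchored} at a point $o$ if all quotients in some neighborhood of it in the Quot scheme are supported at $o$.
\end{df}

\begin{lm}\label{test}
Let $Q=F/M$ be anchored at $o$, and let $\m$ be the maximal ideal at $o$. The Quot scheme is nonreduced at $Q$ in each of the following cases:
\begin{enumerate}
\item[(i)] some $z\in\m$ has nonzero trace on a deformation of $Q$ over $k[\epsilon]/(\epsilon^2)$;
\item[(ii)] $F=\calO$, and the ideal of such a deformation contains $z-\epsilon$ for some $z\in\m$;
\item[(iii)] some $s\in F_o$ satisfies $\m s\subset M$ and $\m s\not\subset\m M$.
\end{enumerate}
\end{lm}
For ideals, (iii) is the condition that defines Burch ideals \cite{DKT}.
\begin{proof}
The trace of $z$ is a regular function near $Q$ that vanishes at every nearby point, which proves (i). In (ii), the closed subscheme of the Hilbert scheme parameterizing subschemes through $o$ contains all points near $Q$ but not the given tangent vector.

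In (iii), note that $s\notin M$. Choose $z\in\m$ and a linear form $\mu$ on $M/\m M$ with $\mu(zs)=1$. Write $F_o=M_o\oplus C$ as vector spaces with $s\in C$, and extend $\mu$ by zero on $C$. The homomorphism $M\to Q$, $u\mapsto\mu(u)s$, is a tangent vector. The corresponding deformation is $C[\epsilon]$, and the action of $z$ on it is perturbed by $c\mapsto\epsilon\mu(zc)s$. Its trace is $\epsilon\mu(zs)=\epsilon$, so (i) applies.
\end{proof}

\begin{pr}\label{AG}
If $\J(X)$ is reduced, then every singularity of $X$ is almost Gorenstein.
\end{pr}
\begin{proof}
Suppose $\m\omega_R\ne\m\eta$, and put $M=R\eta+\m\omega_R$. By Nakayama's lemma $\m M\ne\m\omega_R$, so $Q=\omega_R/M$ satisfies condition (iii) of Lemma~\ref{test}. By Lemma~\ref{local}(ii), it remains to show that $Q$ is anchored.

If it is not, there are a deformation $\mathcal Q$ of $Q$ over $k[[t]]$ and a nonconstant map $p\colon\Spec k[[t]]\to X$ whose graph lies in the support of $\mathcal Q$. Restricting $\mathcal Q$ to the graph and dividing by torsion gives a nonzero torsion-free quotient of $p^*\omega$. As $p^*\omega$ has rank $1$, this quotient is $p^*\omega$ modulo torsion. It is generated by $\eta$, because $p$ lifts to the normalization. Setting $t=0$, we find a quotient of $Q$ in which $\eta\ne0$. This contradicts $\eta\in M$.
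\end{proof}

\begin{lm}\label{lci}
Let $Y$ be a reduced quasi-projective scheme of pure dimension $1$, and let $o\in Y$ be a complete intersection singularity of embedding dimension $n\ge3$. Then $\Hilb^2(Y)$ is nonreduced at a general length $2$ subscheme supported at $o$.
\end{lm}
\begin{proof}
These subschemes form a $\bbP^{n-1}$. Those that are not anchored lie in the boundary of the $2$-dimensional set of pairs of distinct points. So the subscheme given by a general tangent vector $v$ is anchored.

Write $\widehat\calO_{Y,o}=k[[z_1,\dots,z_n]]/(f_1,\dots,f_{n-1})$ with $f_j\in(z)^2$. For $(c,p)\in k\times k^n$ consider the substitution
\[
z_i\mapsto sv_i+\epsilon p_i\in k[\epsilon,s]/(\epsilon^2,\ s^2-c\epsilon s).
\]
It sends $f_j$ to $\epsilon s$ times a linear form in $(c,p)$. Hence it defines a first order deformation for all $(c,p)$ in a vector space of dimension at least $2$.

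If this space contains a pair with $p\notin kv$, then a linear form $z$ with $z(v)=0$ and $z(p)=1$ satisfies Lemma~\ref{test}(ii). Otherwise the space is $k\times kv$. For $(c,p)=(1,0)$, a linear form with $z(v)=1$ then has trace $\epsilon$, and Lemma~\ref{test}(i) applies.
\end{proof}

The ring-theoretic steps in the next proof are known \cite{BF,GMP,GTT}, but are short enough to include.

\begin{pr}\label{space}
If $\J(X)$ is reduced, then a singularity of embedding dimension $3$ is a non-Gorenstein triple point with planar blow-up.
\end{pr}
\begin{proof}
Let $P=k[[z_1,z_2,z_3]]$. The Hilbert--Burch theorem gives a minimal presentation $P^{t+1}\to P^t\to\omega_R\to0$. If $t=1$, then $R$ is a complete intersection, which Lemmas~\ref{lci} and \ref{local}(ii) exclude. So $t\ge2$.

Take $\eta$ as one of the generators. By Proposition~\ref{AG} we have $\omega_R/R\eta\cong k^{t-1}$. This module needs $3(t-1)$ relations and is presented by $t+1$. Therefore $t=2$, and the relations of $\omega_R$ can be written as
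\[
z_i\eta'=F_i(z)\,\eta,\qquad i=1,2,3,\quad F_i(0)=0.
\]
Let $B$ be the $3$-by-$3$ matrix of linear parts of the $F_i$.

We may assume $\eta$ is a section of $\omega$ on a small neighborhood of $o$. Let $Y\subset\bbP\omega$ be the chart $\eta\ne0$ over this neighborhood. It is reduced by Lemma~\ref{local}(ii), and along the fiber over $o$ it is the complete intersection curve $F_i(z)=\lambda z_i$. Its embedding dimension at $(0,\lambda)$ is $1+\dim\ker(B-\lambda)$.

A family of quotients of $\omega$ generated by $\eta$ is the same as a family of subschemes of $X$ together with a lift to $Y$. Thus the open subscheme of $\Hilb^2(Y)$ parameterizing subschemes that embed in $X$ is also open in $X^{[2]}$, and is reduced. At a singular point of $Y$ a general tangent vector is not vertical. So Lemma~\ref{lci} shows that every eigenspace of $B$ is a line.

The $2$-by-$2$ minors of the matrix $(z\ \ Bz)$ therefore define a cone of dimension $1$, which has degree $3$ by Hilbert--Burch. It contains the tangent cone of $R$. Hence $e=n=3$ and $\m=xS$. Now $\omega_R:\m\omega_R=R:\m=\m:\m=S$, and dualizing gives $\omega_S=\m\omega_R=xS\eta$. So $S/xS$ is a Gorenstein algebra of length $3$. Such an algebra is generated by one element, so $S$ is planar.
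\end{proof}

\section{The Gorenstein Case}

For a nonzero subspace $V\subset(\m/\m^2)^*$, let $Z_V\subset\Spec R/\m^2$ be the subscheme with tangent space $V$.

\begin{lm}\label{finite}
For general $x\in\m$, all but finitely many of the $Z_V$ on which $x$ vanishes are anchored.
\end{lm}
\begin{proof}
Fix $j=\dim V$. Let $H\subset\Hilb^{j+1}(X)$ be the closure of the set of subschemes of the smooth locus. It is irreducible of dimension $j+1$, so the $V$ with $Z_V\in H$ form a set of dimension at most $j$. The pairs $(V,x)$ with $Z_V\in H$, $x\in\m/\m^2$ and $x|_V=0$ then form a set of dimension at most $j+(n-j)=n$. A general $x$ thus occurs in only finitely many pairs.

Suppose that $x|_V=0$ and $Z_V\notin H$, but that $Z_V$ is not anchored. Then some deformation of $Z_V$ over $k[[t]]$ contains both the constant section $o$ and a nonconstant section $p$. Its ideal contains an element $x+th$. Vanishing along $o$ puts $h$ in the ideal generated by $\m$, so $p^*x$ divides $p^*h$ because $x\widetilde R=\m\widetilde R$. Vanishing along $p$ gives $0\ne p^*x=-t\,p^*h$, a contradiction.
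\end{proof}

\begin{lm}\label{shape}
Suppose $\J(X)$ is reduced and $R$ is Gorenstein with $n\ge4$. Then $e\ge5$, and for suitable $x$ and $y$ we have
\begin{equation}\label{form}
R=k+\langle x,xy,\dots,xy^{e-2}\rangle+x^2S,\qquad S=k[[x]][y]/(f),
\end{equation}
where $f$ is monic of degree $e$ in $y$.
\end{lm}
\begin{proof}
Take $x$ general, let $G$ be the associated graded ring of $R/(x)$, and put $h=\dim G_1=n-1\ge3$.

\emph{We first show that $G_3=0$.} Suppose not. We claim that the cone $\Delta=\{y\in G_1: yG_1\ne G_2\}$ has dimension at least $2$. If $\dim G_2\ge3$, the usual bound for determinantal loci gives $\dim\Delta\ge\min(h,\dim G_2-1)\ge2$.

If $\dim G_2\le2$, choose a nonzero linear form $F$ on $G_3$. The subspace $N=\{y\in G_1:F(yG_2)=0\}$ has codimension $1$ or $2$, and the bilinear forms $(u,v)\mapsto F(y'uv)$ descend to $G_1/N$. We can therefore choose $y'\notin N$ whose form has rank at most $1$. The radical of this form has dimension at least $h-1$. It lies in $\Delta$, because $F(y'\,\cdot\,)$ is nonzero on $G_2$. The claim follows.

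By Lemma~\ref{finite}, some ideal $M=(x,y)+\m^2$ with $y\in\Delta$ has anchored quotient. It satisfies $\m M\ne\m^2$, so Lemma~\ref{test}(iii) gives a contradiction.

\emph{Next we describe the blow-up.} The square of the maximal ideal of $R/(x)$ is now its $1$-dimensional socle. So $\dim\m^2/x\m=1$ and $e=n+1$. We also have $\m^3=x\m^2$, a result of Sally \cite{Sally}. Indeed, given $u\in\m$, choose $z\in\m$ outside $(x)+\m^2$ with $uz\in x\m$, and then $z'\in\m$ with $zz'\notin x\m$. Then $\m^2=x\m+kzz'$, so $u\m^2\subset x\m^2$.

It follows that $S=x^{-2}\m^2$. The image $W$ of $x^{-1}\m$ in $D=S/xS$ is a hyperplane, identified with $\m/\m^2$. As $R$ is Gorenstein, it has colength $1$ in $R:\m$, so $R:\m=k+xS$. If an ideal of $D$ lies in $W$, then its elements lift to $R:\m$ and hence are scalars. So $W$ contains no nonzero ideal.

\emph{We now show that $D$ is generated by one element.} Otherwise some point $\psi\colon D\to k$ has tangent space of dimension at least $2$. A nonzero derivation $v\colon D\to k$ at $\psi$ kills a nonzero ideal, so $v|_W\ne0$. Since $v(1)=0$, these derivations give infinitely many length $2$ subschemes of $X$ on which $x$ vanishes, and one of them is anchored. Identify $R/\m^3$ with the graded ring $k\oplus W\oplus D$, with $x$ corresponding to $1\in W$. The rules
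\[
w\mapsto v(w)s+\psi(w)\epsilon\quad(w\in W),\qquad d\mapsto v(d)s\epsilon\quad(d\in D)
\]
define a homomorphism $R\to k[\epsilon,s]/(\epsilon^2,s^2)$ sending $x$ to $\epsilon$. This contradicts Lemma~\ref{test}(ii).

Let $y\in S$ lift a generator of $D$. The hyperplanes $W$ and $W_0=\langle1,\dots,y^{e-2}\rangle$ contain no nonzero ideal, so each is the kernel of a generator of the $D$-module $\operatorname{Hom}_k(D,k)$. Thus $W=uW_0$ for a unit $u\in S$. Replacing $x$ by $ux$ gives \eqref{form}.
\end{proof}

\begin{lm}\label{elliptic}
If $X$ has a singularity of the form \eqref{form} with $e\ge5$, then $\J(X)$ is nonreduced.
\end{lm}
\begin{proof}
The element $\tau=x^2y^{e-1}$ spans the socle of $R/(x)$. If it acts nontrivially on $L/xL$ for a lattice $L$, then $L/xL$ contains a copy of $R/(x)$. Comparing lengths shows that $L$ is then free. The universal sheaf restricted to $\Spec R/(x)$ gives a vector bundle on $\J(X)$ with fibers $I/xI$, and the matrix entries of $\tau$ on this bundle vanish at every sheaf that is not free at $o$.

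By Lemma~\ref{local}(i), it is enough to find a lattice $L_0$ that is not a limit of free ones, and a deformation $L$ of $L_0$ over an Artin ring with $\tau L\not\subset xL$.

\emph{The lattice.} Choose a monic quartic factor $q_0$ of $f(0,y)$. Choose a monic quadratic $\gamma\in k[y]$ such that no $\gamma-\kappa$ with $\kappa\in k$ divides $q_0$; this excludes finitely many values of its linear coefficient. Let $L_0\subset S$ be the preimage of $V=\langle1,\gamma\rangle$ in $D'=S/(x,q_0)$. It is a lattice because $\m S\subset xS\subset L_0$.

The condition that $I/xI$ contain a hyperplane $H$ with $\dim\m H\le1$ is closed on $\J(X)$. It holds when $I$ is free at $o$, with $H=\m/(x)$. On the other hand, a hyperplane $H\subset L_0/xL_0$ contains a nonzero $v\in k+k\gamma$. The greatest common divisor of $v$ and $q_0$ has degree at most $1$, so $vD'+V=D'$. Since $x,xy,xy^2,xy^3\in\m$, the space $\m H$ contains $xS/xL_0\cong D'/V$, which has dimension $2$. So a sheaf with completed stalk $L_0$ has a neighborhood in which no sheaf is free at $o$.

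\emph{The Artin ring.} Put $r=e-4$ and $A_0=k[a_1,a_2]/(a_1^2,a_2^2)$. Let $c=c_0+c_1y$ and $d=d_0+d_1y$, and let $q'$ be monic of degree $r$ in $y$, all with indeterminate coefficients. Let $A_1$ be the polynomial ring over $A_0$ in these $e$ indeterminates. Then $q=\gamma^2+c\gamma+d$ is the universal monic quartic. Set
\[
b_1=d_1a_2+(c_1d_0-c_0d_1)a_1,\qquad b_2=c_1a_2-d_1a_1,
\]
\[
\Phi=\begin{pmatrix}
\gamma&-1&a_1/x\\
d&\gamma+c&-1+a_2/x\\
b_1+x\beta_1&b_2+x\beta_2&q'+x\beta_3
\end{pmatrix}.
\]
Here $\beta_1,\beta_2,\beta_3\in A_1[[x]][y]$ have degrees less than $2,2,r$ and are still to be chosen. Expanding along the last row, the polar part of $\det\Phi$ is
\[
x^{-1}\bigl(-(a_2+(\gamma+c)a_1)b_1+(da_1-\gamma a_2)b_2\bigr),
\]
which is zero by the choice of $b_1,b_2$. So $\det\Phi\in A_1[[x]][y]$ is monic of degree $e$, and
\[
\det\Phi\equiv qq'+x(\beta_1+\gamma\beta_2+q\beta_3)\pmod{(a_1,a_2)}.
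\]
The map $\beta\mapsto\beta_1+\gamma\beta_2+q\beta_3$ is a bijection onto the polynomials of degree less than $e$. Since $(a_1,a_2)$ is nilpotent, so is the $A_1$-linear map $\beta\mapsto(\det\Phi-(\det\Phi)|_{x=0})/x$. We may therefore choose $\beta$ so that $\det\Phi-f$ does not involve $x$.

Modulo $(a_1,a_2)$, the $e$ coefficients of $\det\Phi-f$ become those of $qq'-f(0,y)$. The latter define a finite subscheme of $\bbA^e$, so they form a regular sequence at the point $q=q_0$, $q'=f(0,y)/q_0$. Let $A$ be the local ring at this point of the subscheme $\det\Phi=f$ of $\Spec A_1$. It is Artinian and flat over $A_0$. In particular $a_1a_2\ne0$ in $A$.

\emph{The deformation.} Consider the $A((x))[y]$-module with generators $u_1,u_2,w$ and relations $\Phi\cdot(u_1,u_2,w)^t=0$. It is killed by $f$. Each diagonal entry of $\Phi$ is monic of larger degree than the other entries in its column, so the elements
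\[
u_1,\ u_2,\quad v_1=xyu_1,\ v_2=xyu_2,\quad w_j=y^jw\ \ (0\le j<r)
\]
form a basis over $A((x))$. Let $L$ be their $A[[x]]$-span. Over the residue field the module is $S[1/x]$, with $u_1=1$, $u_2=\gamma$ and $w=q_0$. So $L$ reduces to $L_0$.

Put $F_j=xL+\langle v_1,v_2,w_0,\dots,w_{j-1}\rangle$ for $0\le j\le r$, and put $F_{r+1}=L$ and $F_{r+2}=x^{-1}F_0$. The relations give
\[
yv_i\equiv-a_iw_0\bmod F_0,\qquad yw_{r-1}\equiv-b_1u_1-b_2u_2\bmod F_r,
\]
and we have $yu_i=v_i/x$. Hence $yF_j\subset F_{j+1}$ for $0\le j\le r+1$. It follows that $xy^iL\subset F_{i-1}\subset L$ for $1\le i\le e-2$. These elements generate $R$ over $k[[x]]$, so $L$ is a flat deformation of the $R$-module $L_0$. The same congruences give
\[
\tau u_1=xy^{r+2}v_1\equiv a_1(b_1v_1+b_2v_2)=a_1a_2(d_1v_1+c_1v_2)\pmod{xL}.
\]
One of $c_1,d_1$ is a unit in $A$, since otherwise $q_0$ would be a polynomial in $\gamma$. Thus $\tau L\not\subset xL$.
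\end{proof}

\section{The Reduced Examples}

\begin{pr}\label{reduced}
Suppose $R=k+xS$ and that either $e=3$ and $S$ is planar, or $e=4$ and $S=\widetilde R$. Then every $R$-lattice has reduced miniversal deformation ring.
\end{pr}
\begin{proof}
We construct one curve $X$ with this singularity and show that $\J(X)$ is reduced. This suffices by Lemma~\ref{local}(i).

\emph{Step 1: the matrix model.} In both cases $D=S/xS$ is generated by one element, so $S=k[[x]][y]/(f)$ with $f$ monic of degree $e$. After adding an element of $x^2S$ to $x$, we may assume that $dx\ne0$ on each branch, so that $f$ is separable. By Newton's lemma, adding to $f$ terms of high order in $x$ does not change $S$. So we may take $f$ to be a polynomial, and then add $x^N$ with $N$ large and prime to $e$. The Newton polygon at $x=\infty$ shows that $f$ is now irreducible.

The equation $f=0$ defines an integral curve $X'$ in the total space of $\calO_{\bbP^1}(N)$. Let $X$ be obtained by contracting the subscheme $x=0$ of $X'$ to a point $o$. Then $\widehat\calO_{X,o}=R$, and $x$ defines a map $\pi\colon X\to\bbP^1$ of degree $e$. The arithmetic genera of $X$ and $X'$ are $g=N\binom e2$ and $g'=g-e+1$.

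Let $\calM$ be the scheme of $e$-by-$e$ matrices
\[
\phi=\alpha x^{-1}+\phi_0+\phi_1x+\dots+\phi_Nx^N
\]
satisfying
\begin{equation}\label{M}
\det(T-\phi)=f(x,T),\qquad\alpha\phi_0^i\alpha=0\quad(i\ge0).
\end{equation}
In the expansion of $\phi^i$, every monomial with a pole of order at least $2$ contains a factor $\alpha\phi_0^j\alpha$ with $j\le i-2$, and only one has $j=i-2$. By induction, the second condition in \eqref{M} says exactly that no $x\phi^i$ has a pole at $0$.

Letting $y$ act by $\phi$, we see that $\calM$ parameterizes rank $1$, torsion-free sheaves $I$ on $X$ with a trivialization of $\pi_*I$. (The first condition holds in any flat family, because $I$ is invertible on the smooth locus.) So $\calM$ is a $\operatorname{PGL}_e$-torsor over an open subscheme of $\J(X)$. Every $I$ has a twist by a line bundle in this open subscheme: subtract general points from a positive twist until $H^0=H^1=0$, and tensor with $\pi^*\calO(1)$.

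Reducing $\det(T-x\phi)$ modulo $x$ shows that $\alpha$ has characteristic polynomial $T^e$. Its adjugate is therefore $\pm\alpha^{e-1}=0$, that is,
\begin{equation}\label{adj}
\Lambda^{e-1}\alpha=0\quad\text{on }\calM.
\end{equation}

\emph{Step 2: a dense reduced open set.} Let $\calG_j\to\calM$ parameterize the $j$-dimensional $\phi_0$-stable subspaces $W$ with $\im\alpha\subset W\subset\ker\alpha$. These conditions say that $F=I+x^{-1}W$ is a sheaf on $X'$. Hence $\calG_j$ is a $\operatorname{PGL}_e$-torsor over an open subset of the Grassmann bundle over $\J(X')$ that parameterizes the subspaces $I/xF\subset F/xF$. As $X'$ is planar, (1) shows that $\calG_j$ is integral of dimension $g'+j(e-j)+e^2-1$.

At each point of $\calM$, the admissible $W$ are the $\phi_0$-stable subspaces between
\[
W_{\min}=\sum_{i<e}\im(\phi_0^i\alpha)\quad\text{and}\quad W_{\max}=\bigcap_{i<e}\ker(\alpha\phi_0^i).
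\]
The $\calG_j$ with $0<j<e$ cover $\calM$: take $W_{\min}$ if $\alpha\ne0$, and an eigenline of $\phi_0$ otherwise.

Let $\calM^\circ$ be the open set where $W_{\min}=W_{\max}$. There the complex $\calO^{e^2}\to\calO^e\to\calO^{e^2}$ defining these two spaces is exact on fibers, hence locally split exact. So $\coprod\calG_j\to\calM$ is an isomorphism over $\calM^\circ$, and $\calM^\circ$ is reduced.

At a general point of $\calG_j$ with $0<j<e$, the sheaf $F$ is invertible, and the subspace $I/xF$ of $F/xF\cong D$ contains a unit and none of the finitely many nonzero ideals. Then $F$ is the only sheaf on $X'$ with $xF\subset I\subset F$. Thus $\calM^\circ$ is dense.

\emph{Step 3: the rank one locus.} Let $\calM'\subset\calM$ be the subscheme defined by $\Lambda^2\alpha=0$. By Step 2 it has dimension at most $g+e^2-1$. For $e=4$ this uses that $\alpha$ has rank $2$ somewhere on $\calG_2$, for example when $I/xF=\langle1,y^2\rangle\subset D$.

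The variety $\Gamma$ of matrices of rank at most $1$ is Cohen--Macaulay of dimension $2e-1$ \cite{HE}. On $\Gamma\times\bbA^{e^2(N+1)}$, the coefficient of $T^{e-i}$ in $\det(T-\phi)$ involves only $x^{-1},\dots,x^{iN}$. So the first condition in \eqref{M} consists of $\sum_{i=1}^e(iN+2)$ equations. Their polar part says that $\tr((T-\phi_0)^{-1}\alpha)=0$. This implies the second condition, because $\alpha\phi_0^i\alpha=\tr(\phi_0^i\alpha)\alpha$ on $\Gamma$. Since
\[
2e-1+e^2(N+1)-\sum_{i=1}^e(iN+2)=g+e^2-1,
\]
the scheme $\calM'$ is Cohen--Macaulay of pure dimension $g+e^2-1$.

If $e=3$, then $\calM=\calM'$ by \eqref{adj}. Being Cohen--Macaulay and generically reduced, $\calM$ is reduced, and we are done.

From now on $e=4$ and $S=\widetilde R$. At a point outside $\calM^\circ$ there are sheaves $F\subset F'$ on $X'$ with $\dim F'/F=1$ and $xF'\subset I\subset F$. Since $S$ is regular, each $F'$ admits only finitely many such $F$, and $\dim F/xF'=3$. Thus
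\[
\dim(\calM\setminus\calM^\circ)\le g'+2+15<g+15.
\]
So all associated points of $\calM'$ lie in $\calM^\circ$.

\emph{Step 4: the ideal of the rank one locus.} Let $\Spec A\subset\calM$ be an open set on which $\phi_0$ has a cyclic vector, and let $\mathfrak a\subset A$ be the ideal of $\calM'$. We show that $\mathfrak a$ is isomorphic, as an $A$-module, to the coordinate ring of $\calG_2$ over $\Spec A$.

Both $E=A^4$ and $E^*$ are isomorphic to $A[y]/(p)$, where $y$ acts by $\phi_0$ and $p$ is its characteristic polynomial. The $\phi_0$-stable rank $2$ subbundles $W\subset E$ correspond to the monic quadratic factors $q$ of $p$. They are parameterized by an algebra $H$ that is free of rank $6$ over $A$ and generated by the coefficients of $q$. The Pl\"ucker map
\[
\Lambda^2E^*\to\Lambda^2W^*=H\cdot(1\wedge y)\cong H
\]
turns the operator $\Lambda^2(T-y)$ into multiplication by $q(T)$. It is therefore surjective, hence bijective (compare \cite{LT}). Consequently $\Lambda^2E$ is also a free $H$-module of rank $1$, with $q(T)$ acting as $\Lambda^2(T-\phi_0)$. Let $\xi$ be a generator.

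Let $\dagger$ denote the adjoint for the wedge pairing on $\Lambda^2E$. We have $q(T)^\dagger=p(T)/q(T)$, so $H^\dagger=H$. For a matrix $\mu$ put $\mu^{(1)}(u\wedge v)=\mu u\wedge v+u\wedge\mu v$. The identity
\begin{equation}\label{dagger}
(\Lambda^2\mu)^\dagger=\Lambda^2\mu+(\mu^2)^{(1)}-\tr(\mu)\,\mu^{(1)}+\tr(\Lambda^2\mu)
\end{equation}
holds for diagonal matrices, and hence for all $4$-by-$4$ matrices.

Take $\mu=(T-\phi_0)^{-1}\alpha$, with entries in $A((T^{-1}))$. By \eqref{M} we have $\alpha\mu=\mu^2=0$, so $(T-\phi)(1+\mu/x)$ has no pole at $x=0$. Since $f(0,T)$ is a unit, taking determinants shows that $\det(1+\mu/x)$ has no pole. Thus $\tr\mu=\tr\Lambda^2\mu=0$.

Put $\theta=\Lambda^2\alpha$. By \eqref{dagger}, the operator $\Lambda^2\mu=q(T)^{-1}\theta$ is self-adjoint. The coefficients of $q(T)^{-1}$ begin with $1$ and generate $H$, so $h\theta=\theta h^\dagger$ for all $h\in H$. Therefore
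\[
\im\theta=\theta H\xi=H\theta\xi.
\]
The ideal $\mathfrak a$ is generated by the entries of $\theta$. So pairing with $\theta\xi$ is a surjection $H\cong\Lambda^2E^*\to\mathfrak a$, and it kills $(\im\theta)^\perp$, which is an ideal of $H$.

Inside $\Spec H$, the scheme $\calG_2$ is defined by the linear forms $\zeta\mapsto\zeta\wedge\alpha u\wedge u'$ and $(\ell\circ\alpha)\wedge\ell'$, for $u,u'\in E$ and $\ell,\ell'\in E^*$. These vanish on $\im\theta$, by \eqref{adj} and by $\alpha^2=0$ respectively. We obtain a surjection $\calO_{\calG_2}\to\mathfrak a$. Where $\alpha$ has rank $2$ we are in $\calM^\circ$, and both sides equal $\calO_\calM$. Since $\calG_2$ is integral, the surjection is an isomorphism.

Thus the associated points of both $\mathfrak a$ and $A/\mathfrak a$ lie in the reduced open set $\calM^\circ$. It follows that $\calM$ is reduced wherever $\phi_0$ is cyclic.

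\emph{Step 5: conclusion.} Suppose $\J(X)$ is nonreduced at some $I$, and choose $F$ with $xF\subset I\subset F$ as in Step 2. The connected commutative group $D^\times$ acts on the Grassmannian of $F/xF$ without changing the local isomorphism types of the corresponding sheaves. By Lemma~\ref{local}(i), it preserves the nonempty closed set of subspaces at which $\J(X)$ is nonreduced. Borel's fixed point theorem gives a fixed point in this set.

We may therefore assume that $I$ is a sheaf on $X'$, and after twisting that it comes from $\calM$. Then $\alpha=0$, and $\phi_0$ is multiplication by $y$ on $I/xI\cong D$. This is cyclic, contradicting Step 4.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (c) is Proposition~\ref{AG}. Suppose $\J(X)$ is reduced. By Proposition~\ref{space}, a singularity with $n=3$ is a non-Gorenstein triple point with planar blow-up. By Lemmas~\ref{shape} and \ref{elliptic}, there is no Gorenstein singularity with $n\ge4$. This proves necessity in (a) and (b).

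For sufficiency, Lemma~\ref{local}(i) lets us treat one singularity at a time. Planar singularities are covered by (1), applied after normalizing the other singularities. A non-planar triple point has $e=n=3$, so Proposition~\ref{reduced} applies when its blow-up is planar.

For (d), let $R$ be non-planar with $\delta\le3$. The ring $k+x\widetilde R$ contains $R$ and has colength $e-1$ in $\widetilde R$, so $e$ is $3$ or $4$. If $e=4$, then $R=k+x\widetilde R$. If $e=3$, then $R=k+xS$ and $\dim\widetilde R/S=\delta-2\le1$, so $S$ has at worst a node or a cusp. Proposition~\ref{reduced} applies in both cases.
\end{proof}

\begin{rmk}\label{open}
The Main Theorem decides every singularity except the almost Gorenstein, non-Gorenstein ones with $n\ge4$ and $\delta\ge4$. We leave these open. The criterion in (b) does not extend unchanged to all curves: by (d), a curve whose only singularity is the quadruple point $k[[t^4,t^5,t^6,t^7]]$ has reduced compactified jacobian.
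\end{rmk}

\end{document}
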